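# Gaussian entries and a square-root threshold in the Pascal triangle of the logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supercycle diameters and band widths of the logistic map have been described as an approximate Pascal triangle, in which the $\binom nk$ lengths of an entry become equal as $n$ grows. We determine the actual distribution inside the entries. For the maps $1-\mu|x|^z$ with any real $z>1$, and along both bifurcation cascades, the logarithms of the lengths in entry $(n,k)$ are Gaussian up to an error $O(\sqrt n/\kappa)$, where $\kappa=\min(k,n-k)$. Away from the edges of the triangle, and for the complete row, the Gaussian law holds in exponentially small windows. These results do not assume that renormalization converges. For $z=2$ we show that an entry concentrates on a single length if and only if $\kappa=o(\sqrt n)$, and we find a universal compound Poisson law at the threshold.

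## 1 Introduction

The logistic map is the simplest system in which the period-doubling transition to chaos can be followed quantitatively. Statistical-mechanical descriptions of this transition are built from two sets of lengths: the diameters of the supercycles on one side, and the widths of the chaotic bands on the other. At the $n$th stage there are $2^n$ lengths, ranging in order of magnitude from $\alpha^{-2n}$ to $\alpha^{-n}$, where $\alpha=2.5029\ldots$ is Feigenbaum's constant.

The entry $\binom nk$ of the Pascal triangle counts binary words of length $n$ with $k$ ones, and its rows approach a Gaussian by the De Moivre–Laplace theorem. Diaz-Ruelas and Robledo [1] computed the diameters up to period $2^{12}$ and found terraces with binomial populations. Velarde and Robledo [2] described this pattern for both cascades and for unimodal maps in general. These works assign the common length $\alpha^{-n-k}$ to the $k$th group, argue that differences within a group fade as $n$ grows, and infer a Gaussian distribution at the onset of chaos. Their statements rest on numerical observation and on this binomial approximation.

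The closest rigorous work is the thermodynamic formalism of Vul, Sinai and Khanin [3], reviewed in [4]; see [5] for recent work on the dimension of the attractor. It gives a Gibbs description of the lengths for the quadratic renormalization fixed point. A central limit theorem for a complete row follows from it by standard methods. Dolgopyat and Hafouta [6] have proved Berry–Esseen and fixed-scale local limit theorems for general non-stationary expanding systems. Exponentially small windows have been reached for stationary hyperbolic systems [7] by Dolgopyat's cancellation method [8], which also applies to nonlinear iterated function systems [9]. These works do not treat the individual entries of the triangle.

We obtain three results. Theorem 1 gives a Gaussian law inside each entry, uniformly in $k$. Theorem 2 resolves this law down to exponentially small scales. Both hold for every real nonlinearity $z>1$ and at the finite stages of both main cascades. Theorem 3 gives, for $z=2$, the exact range in which the lengths of an entry become equal. Thus the Gaussian anticipated in [2] holds for the logarithms of the lengths, while the proposed degeneracy fails except near the edges of the triangle.

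## 2 The two cascades and their inverse branches

Fix $z>1$ and let $f_\mu(x)=1-\mu|x|^z$ on $I=[-1,1]$, with $0<\mu\le2$. Let $F:I\to I$ be even and decreasing on $[0,1]$, with $F(0)=1$, and put $\lambda=-F(1)$. We say that $F$ *can be doubled* if

$$0<\lambda<1,\qquad F(\lambda)\ge\lambda,\qquad F(F(\lambda))\le\lambda .$$

Its renormalization is then $RF(x)=-\lambda^{-1}F(F(\lambda x))$.

Call $\mu$ *$n$-admissible* if $F_j=R^jf_\mu$ is defined for $0\le j\le n$ and $\lambda_n\ge0$, where $\lambda_j=-F_j(1)$. With $x_m=f_\mu^m(0)$, we study

$$d_{n,m}=|x_m-x_{m+2^n}|,\qquad 1\le m\le2^n .$$

At the supercycle of period $2^{n+1}$ these are the diameters. At the Misiurewicz point where $2^n$ bands split they are the band widths. At the accumulation point $\mu_\infty$ they are the lengths of the intervals covering the attractor. All three parameters are $n$-admissible.

For $j<n$ we use Feigenbaum's presentation functions [10],

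$$\psi_{j,0}(x)=-\lambda_jx,\qquad \psi_{j,1}(x)=F_j^{-1}(-\lambda_jx),$$

with the preimage taken in $[0,1]$. The map $\psi_{j,b}$ fixes the point $b\in\{0,1\}$. For a word $w$ placed at consecutive levels $i,i+1,\dots$, write $\Psi_w=\psi_{i,w_i}\circ\psi_{i+1,w_{i+1}}\circ\cdots$.

The definition of $R$ gives $\psi_{j,b}(F_{j+1}^t(0))=F_j^{2t-b}(0)$ for $t\ge1$. Hence, for $w=w_0\dots w_{n-1}$,

$$d_{n,m}=|\Psi_w(J)|,\qquad J=[-\lambda_n,1],\qquad 2^n-m=\sum_{j<n}w_j2^j .$$

Put $L(w)=\log d_{n,m}$ and $K(w)=\sum_jw_j$. *Entry $(n,k)$* consists of the $\binom nk$ words with $K=k$, and $\mathbb P_{n,k}$ is the uniform distribution on it. Replacing the two branches by affine maps with contraction ratios $\alpha^{-1}$ and $\alpha^{-2}$ gives the binomial approximation of [1,2].

## 3 Pascal triangles and bounds on scaling

Throughout, $c,C>0$ and $\rho<1$ depend only on $z$ unless stated otherwise, and $\mu$ is $n$-admissible. Put

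$$\Lambda=\frac{2z}{2z+1},\qquad \Omega=(\mathbb C\setminus\mathbb R)\cup(-1/\Lambda,1/\Lambda),\qquad \mathcal N\psi=\psi''/\psi' .$$

Bounds of the following kind go back to Epstein [11] and Sullivan [12]. We need them uniformly along finite cascades, so we include a proof, using Epstein's class of inverse branches.

**Lemma 1.** *For $j<n$:*

*(a) $c\le\lambda_j\le\Lambda$.*

*(b) Every composition $\Psi_w$ of $r$ branches is univalent on $\Omega$, maps $I$ into $I$, and satisfies $c^r\le|\Psi_w'|\le C\rho^r$ on $I$.*

*(c) $(\mathcal N\psi_{j,1})'\ge c$ on $I$.*

*(d) If $j\le n-2$, then $\psi_{j,1}-\psi_{j,0}\ge c$ on $I$.*

*Proof.* Call a function *slit-univalent* on an interval $D$ if it is real on $D$ and extends univalently to $(\mathbb C\setminus\mathbb R)\cup D$. This class is closed under composition. It contains the nonconstant real affine maps, and $y^{1/z}$ on $(0,\infty)$.

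Set $\beta_0=2$, $\beta_{j+1}=1/\lambda_j$ and $U_0(y)=(1-y)/\mu$. The formulas

$$\psi_{j,1}(x)=U_j(-\lambda_jx)^{1/z},\qquad U_{j+1}=\lambda_j^{-z}\,U_j\circ\psi_{j,1}\tag{1}$$

show inductively that $U_j$ is decreasing and slit-univalent on $(-\beta_j,\beta_j)$, with $U_j(F_j(x))=|x|^z$ and $U_j(-1)\le\beta_j^z$. Indeed, the last inequality makes $\psi_{j,1}$ map $(-\beta_{j+1},\beta_{j+1})$ into $(0,\beta_j)$. It passes to level $j+1$ because $\psi_{j,1}(-1)>-\lambda_j$ and $U_j(-\lambda_j)=1$.

Put $\beta=1/\Lambda$ and suppose $\beta_j\ge\beta$, as holds for $j=0$. In the variable $s=(1-y)/(\beta-y)$, the function $U_j$ is increasing and slit-univalent on a left half-line, and vanishes at $s=0$. It is therefore convex, by the Nevanlinna representation. So $U_j(y)(\beta-y)/(1-y)$ is nonincreasing for $-\beta<y<1$. Comparing $y=F_j(\lambda_j)\ge\lambda_j$ with $y=-\lambda_j$ gives

$$\lambda_j^z\Big(1+\frac{\beta-1}{1-\lambda_j}\Big)\le\frac{\beta+\lambda_j}{1+\lambda_j}\le\beta .$$

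The left side increases with $\lambda_j$. At $\lambda_j=\Lambda$ it equals $\Lambda^z(1+\beta)$, which exceeds $\beta$ because

$$\Lambda^z\ge\frac{z+1}{2z+1}>\frac{2z+1}{4z+1}=\frac\beta{1+\beta}.$$

Thus $\lambda_j\le\Lambda$ and $\beta_{j+1}\ge\beta$. By induction, all $U_j$ and $\Psi_w$ are univalent on $\Omega$.

By Koebe's theorem, $\mathcal NU_j$ and $\mathcal N\Psi_w$ are uniformly bounded on compact subsets of $\Omega$. Since $U_j(1)=0$ and $U_j(-\lambda_j)=1$, we get $|U_j'|\asymp1$ on $I$. Hence $|F_j'|\le C$ and $1-F_j(x)\le C|x|^z$. As $F_j(F_j(\lambda_j))=\lambda_j\lambda_{j+1}\ge0$,

$$\lambda_j\le F_j(F_j(\lambda_j))-F_j(1)\le C(1-F_j(\lambda_j))\le C\lambda_j^z .$$

This proves (a), and (1) then gives $\psi_{j,1}'\asymp1$ on $I$.

The intervals $\psi_{j,0}(I)=[-\lambda_j,\lambda_j]$ and $\psi_{j,1}(I)\subset[\lambda_j,1]$ have disjoint interiors. By bounded distortion, each of the two children of $\Psi_w(I)$ occupies a fraction at least $c$ of it, and so at most $1-c$. This proves (b).

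The Schwarzian derivative of $y^{1/z}$ is $(1-z^{-2})/(2y^2)$. That of $U_j$ is nonnegative, since $U_j$ is composed of roots and affine maps. So (1) gives $S\psi_{j,1}\ge c$, and (c) follows from $(\mathcal N\psi)'=S\psi+(\mathcal N\psi)^2/2$.

Finally, let $y=\psi_{j,1}(-1)\ge\lambda_j$, so that $F_j(y)=\lambda_j$. If $j\le n-2$, then $F_j(y)-F_j(F_j(\lambda_j))=\lambda_j(1-\lambda_{j+1})\ge c$. Hence $F_j(\lambda_j)-y\ge c$, and so $F_j(\lambda_j)-F_j(y)\ge c$. Therefore $y-\lambda_j\ge c$, which proves (d). ∎

We next separate the part of $L$ explained by $K$ from the remainder. For an interval $\xi\subset I$, write $\Psi[\xi]=|\Psi(\xi)|/|\xi|$, interpreted as $|\Psi'(x)|$ when $\xi=\{x\}$. In the Hausdorff metric, the functions $\log\Psi_w[\xi]$ are uniformly Lipschitz, and $r$ branches contract distances by $C\rho^r$.

Let the letters $w_j$ be independent, equal to $1$ with probability $p$ and to $0$ with probability $q=1-p$. Put $\xi_n=J$ and $\xi_j=\psi_{j,w_j}(\xi_{j+1})$. Define $u_0=0$ and

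$$u_j(\xi)=\mathbb E\log\Psi_{w_0\dots w_{j-1}}[\xi],$$
$$A_j(\xi)=u_j(\psi_{j,1}\xi)+\log\psi_{j,1}[\xi]-u_j(\psi_{j,0}\xi)-\log\lambda_j .$$

The $A_j$ are uniformly bounded and Lipschitz, and

$$u_{j+1}=u_j\circ\psi_{j,0}+\log\lambda_j+pA_j .\tag{2}$$

Telescoping $u_j(\xi_j)+\log|\xi_j|$ gives, for every word and every $p\in[0,1]$,

$$L=\bar L+\sum_{j<n}(w_j-p)A_j(\xi_{j+1}),\qquad \bar L=\mathbb EL .\tag{3}$$

Let $a=n^{-1}\sum_j\mathbb EA_j(\xi_{j+1})$ and $B_j=A_j-a$. Then

$$L=\bar L+a(K-np)+M,\qquad M=\sum_{j<n}(w_j-p)B_j(\xi_{j+1}).$$

The terms of $M$ are martingale differences when $j$ is read downwards. Put

$$N=npq,\qquad \sigma^2=\mathbb EM^2=pq\sum_{j<n}\mathbb EB_j(\xi_{j+1})^2 .$$

Since $\sum_j\mathbb EB_j(\xi_{j+1})=0$, the variables $K$ and $M$ are uncorrelated. In the binomial approximation $M$ would vanish. The next lemma shows that it does not.

**Lemma 2.** *For $n\ge n_0(z)$ and all $p$, we have $c\,n(pq)^2\le\sigma^2\le CN$.*

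*Proof.* The upper bound follows from the boundedness of $B_j$.

For the lower bound, restrict $u_j$ and $A_j$ to points, and let $\|\cdot\|$ be the supremum norm on $I$. By (2), $\|u_{j+1}'\|\le\Lambda\|u_j'\|+\|A_j'\|$. By Lemma 1(c) and the definition of $A_j$, for $j\ge r$,

$$c\le\|\mathcal N\psi_{j,1}\|\le\|A_j'\|+C\|u_j'\|\le C\max_{j-r\le i\le j}\|A_i'\|+C\Lambda^r .$$

Fix $r$ large. Then any $r+1$ consecutive indices include a *good* one, for which $\|A_j'\|\ge c$.

Let $b$ be the more probable letter and $\bar b=1-b$. Let $y_s=\Psi_{b^s\bar b}(b)$, where the word starts at level $j+1$. Then $c^{s+1}\le|y_s-b|\le C\rho^s$. We claim that there are $s_0$ and $c_0>0$ such that every good $j<n-s_0-1$ satisfies

$$\max_{s\le s_0}|A_j(y_s)-A_j(b)|\ge c_0 .$$

Suppose not. Each $A_j'$ is an average of differences $\mathcal N\Psi_w-\mathcal N\Psi_{w'}$, so the functions $A_j-A_j(b)$ form a normal family on $\Omega$. A sequence of counterexamples with $s_0\to\infty$ and $c_0\to0$ then has a nonconstant holomorphic limit. This limit vanishes at points distinct from $b$ that accumulate at $b$, which is impossible.

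Choose $s$ attaining the maximum, and a fixed $s_1>s_0$ large. For good $j<n-s_1$, consider the events that $w_{j+1}\dots w_{j+s_1}$ equals $b^{s_1}$, or equals $b^s\bar b\,b^{s_1-s-1}$. Their probabilities are at least $2^{-s_1}$ and $2^{-s_1}pq$. On them, $A_j(\xi_{j+1})$ is within $c_0/4$ of $A_j(b)$ and of $A_j(y_s)$, respectively. Hence $\operatorname{Var}A_j(\xi_{j+1})\ge c\,pq$ for at least $cn$ indices. ∎

## 4 Gaussian distributions inside the triangle

For entry $(n,k)$ we take $p=k/n$ and $\kappa=\min(k,n-k)$. Conditioning on $K=k$ gives $\mathbb P_{n,k}$, under which $L=\bar L+M$. Let $\Phi$ be the standard normal distribution function, and assume $n\ge n_0(z)$.

**Theorem 1.** *For every $z>1$, every $n$-admissible $\mu$ and every $0<k<n$,*

$$\sup_y\big|\mathbb P_{n,k}(L\le\bar L+\sigma y)-\Phi(y)\big|\le\frac C\sigma\le\frac{C'\sqrt n}{\kappa}.$$

**Theorem 2.** *For every $z>1$ and $\varepsilon>0$ there is $c>0$ with the following property. Uniformly for $n$-admissible $\mu$, $\varepsilon n\le k\le(1-\varepsilon)n$, $y\in\mathbb R$ and $e^{-cn}\le\Delta\le1$,*

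$$\mathbb P_{n,k}(y\le L\le y+\Delta)=\Delta\left[\frac{e^{-(y-\bar L)^2/2\sigma^2}}{\sigma\sqrt{2\pi}}+O\Big(\frac1n\Big)\right],\qquad \sigma^2\asymp n .$$

*Both theorems also hold for the uniform distribution on the complete row, with $p=1/2$, $\kappa=n/2$, and $\sigma^2$ replaced by $\sigma_*^2=\operatorname{Var}L\asymp n$.*

The exponential scale is optimal apart from the value of $c$, since there are only $2^n$ lengths. The proofs use the characteristic function

$$\varphi(\theta,t)=\mathbb E\,e^{i\theta(K-np)+itM}.$$

We first estimate it for small $t$, uniformly in $p$.

**Lemma 3.** *There are $0<t_0\le\eta_0$, depending only on $z$, such that the following holds for real $\theta$ and complex $|t|\le t_0$. Put $\eta=|\theta|+|t|$ and $W=N\theta^2+\sigma^2|t|^2$.*

*(a) If $|\theta|\le\eta_0$, then $\varphi=\exp\{-(N\theta^2+\sigma^2t^2)/2+\mathcal E\}$, with $|\mathcal E|\le C\eta W\le W/4$.*

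*(b) If $\eta_0\le|\theta|\le\pi$, then $|\varphi|\le e^{-cN}$.*

*Proof.* Let $\Theta_j=\theta+tB_j$, so that $pq\sum_j\mathbb E|\Theta_j(\xi_{j+1})|^2=W$. We have $\varphi=h_n(J)$, where $h_0=1$ and

$$h_{j+1}=qe^{-ip\Theta_j}\,h_j\circ\psi_{j,0}+pe^{iq\Theta_j}\,h_j\circ\psi_{j,1}.\tag{4}$$

(a) Let $\chi(G)=\log(qe^{-pG}+pe^{qG})$. For $|G|\le1/2$, uniformly in $p$,

$$\chi(G)=\tfrac12pqG^2+O(pq|G|^3),\qquad \chi'(G)=O(pq|G|).$$

With $h_j=e^{H_j}$ and $G_j=i\Theta_j+H_j\circ\psi_{j,1}-H_j\circ\psi_{j,0}$, recursion (4) becomes

$$H_{j+1}=qH_j\circ\psi_{j,0}+pH_j\circ\psi_{j,1}+\chi(G_j).$$

Therefore

$$H_j(\xi)=\sum_{l<j}\mathbb E\big[\chi(G_l(\xi_{l+1}))\,\big|\,\xi_j=\xi\big],\tag{5}$$

where the chain is started from $\xi$ at level $j$.

Suppose $\operatorname{Lip}H_l\le|t|$ for all $l<j$. Then $|G_l|\le C\eta$ and $\operatorname{Lip}G_l\le C|t|$. By (5) and contraction, $\operatorname{Lip}H_j\le Cpq\,\eta|t|$. For small $\eta_0$ this closes the induction and justifies taking logarithms.

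It follows that $G_j=i\Theta_j+O(pq\,\eta|t|)$, and hence

$$\chi(G_j)=-\tfrac12pq\,\Theta_j^2+O\big(\eta\,pq\,(|\Theta_j|^2+(pq|t|)^2)\big).$$

Insert this in (5) with $j=n$. The total error is $O(\eta W+\eta\,n(pq)^3|t|^2)$, which is $O(\eta W)$ by Lemma 2.

(b) The function $qe^{-ip\Theta}+pe^{iq\Theta}$ has modulus at most $1-pq(1-\cos\eta_0)$ at $\Theta=\theta$, and derivative $O(pq)$ nearby. In (4), factor out the value of $h_j$ on the more probable branch. For small $t_0$ and a small constant $c_1$, this gives

$$\|h_{j+1}\|\le(1-2c_1pq)\|h_j\|+Cpq\operatorname{Lip}h_j .$$

Subtracting (4) at two intervals and iterating gives

$$\operatorname{Lip}h_j\le C|t|\sum_{l<j}(\rho e^{C|t|})^{j-l}\|h_l\| .$$

Choose $c_1$ with $1-c_1\ge\rho^{1/4}$, and then $t_0$ small with $\rho e^{Ct_0}\le\rho^{1/2}$. Induction yields $\|h_j\|\le(1-c_1pq)^j$. ∎

*Proof of Theorem 1.* Lemma 2 gives $\sigma^2\ge c\kappa^2/n$ and $N\ge c\sigma^2$. We may assume that $\sigma$ is large. The characteristic function of $M$ under $\mathbb P_{n,k}$ is

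$$\varphi_k(t)=\mathcal I(t)/\mathcal I(0),\qquad \mathcal I(t)=\int_{-\pi}^\pi\varphi(\theta,t)\,d\theta .$$

We have $\eta\le C\sqrt W/\sigma$. For real $t$, Lemma 3(a) therefore gives $|\varphi-e^{-W/2}|\le C\sigma^{-1}e^{-W/8}$. The range $|\theta|\ge\eta_0$ contributes $O(e^{-cN})$ to $\mathcal I(t)$. Since $N\ge c\sigma^2$, integration gives

$$\mathcal I(t)=\sqrt{2\pi/N}\,\big[e^{-\sigma^2t^2/2}+O(\sigma^{-1}e^{-c\sigma^2t^2})\big].$$

Dividing by $\mathcal I(0)$,

$$\big|\varphi_k(t)-e^{-\sigma^2t^2/2}\big|\le C\sigma^{-1}e^{-c\sigma^2t^2},\qquad -t_0\le t\le t_0 .\tag{6}$$

The same calculation bounds the difference by $C/\sigma$ on the complex disc $|t|\le1/\sigma$. The difference vanishes at $0$, so Schwarz's lemma bounds it by $C|t|$ on that disc. Esseen's smoothing inequality [13] now bounds the distance between the distribution functions by

$$C\int_{-t_0}^{t_0}\frac{|\varphi_k(t)-e^{-\sigma^2t^2/2}|}{|t|}\,dt+\frac C{\sigma t_0}\le\frac C\sigma .\qquad∎$$

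For Theorem 2 we need cancellation at high frequencies. The mechanism is Dolgopyat's [8]. We adapt it to branches that change from level to level, using a mean-square estimate.

**Lemma 4.** *Given $\varepsilon,t_1>0$, there are $c_2,C>0$ such that*

$$|\mathbb E\,e^{i\theta K+itL}|\le Ce^{-c_2n}$$

*for all $p\in[\varepsilon,1-\varepsilon]$ and all real $\theta,t$ with $t_1\le|t|\le e^{c_2n}$.*

*Proof.* Constants may now depend on $\varepsilon$ and $t_1$, and we may take $n$ large. Put $X_n=1$ and $X_j=\psi_{j,w_j}(X_{j+1})\in\xi_j$. For $x\in I$, now let

$$h_j(x)=\mathbb E\big[e^{i\theta(w_0+\dots+w_{j-1})}\,|\Psi'_{w_0\dots w_{j-1}}(x)|^{it}\big],$$
$$h_j^\sharp(x)=|t|^{-1}\sup\{|h_j'(y)|:y\in I,\ |y-x|\le1/|t|\}.$$

Set $P_j=\mathbb E|h_j(X_j)|^2$ and $P_j^\sharp=\mathbb E\,h_j^\sharp(X_j)^2$. For $j\le n/2$ we have $|\xi_j|\le C\rho^{n/2}$. Conditioning on $w_j,\dots,w_{n-1}$ gives

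$$|\mathbb E\,e^{i\theta K+itL}|\le P_j^{1/2}+C|t|\rho^{n/2}.\tag{7}$$

We shall prove, for all large $s$ with $j+s\le n/2$, and with $C_1\ge1$ independent of $s$, that

$$P^\sharp_{j+s}\le C_1P_j+C_1\rho^{2s}P_j^\sharp,\tag{8}$$
$$P_j\le C_1(P_j-P_{j+s})+C_1\rho^{2s}P_j^\sharp .\tag{9}$$

For a sufficiently large fixed $s$, these inequalities show that $P_j+P_j^\sharp/(2C_1^2)$ decreases by the factor $1-1/(2C_1)$ every $s$ steps. Its initial value is $1$, so the lemma follows from (7).

*Proof of (8).* For a word $w$ of length $s$ starting at level $j$, with probability $p_w$, put

$$T_w(x)=e^{i\theta K(w)}|\Psi_w'(x)|^{it}\,h_j(\Psi_wx).$$

Then $h_{j+s}=\sum_wp_wT_w$. For large $s$ and $|y-x|\le1/|t|$,

$$|h_j(\Psi_wy)-h_j(\Psi_wx)|\le C\rho^s\,h_j^\sharp(\Psi_wx).\tag{10}$$

Consequently $|T_w'(y)|/|t|\le C|h_j(\Psi_wx)|+C\rho^sh_j^\sharp(\Psi_wx)$. Jensen's inequality gives (8).

*Proof of (9).* Write $w=uv$, where $v$ has a fixed length $r=r_1+r_2+1$. Consider

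$$v_0=0^{r_1}\,0\,b^{r_2},\qquad v_1=0^{r_1}\,1\,b^{r_2},$$

and let $l$ be the level at which these words differ. By Lemma 1(c), we can choose $b\in\{0,1\}$ with $|\mathcal N\psi_{l,1}(b)|\ge c$. For large $r_2$, a bound of the same kind holds throughout $Y(I)$, where $Y=\Psi_{b^{r_2}}$.

Let $\Xi_u=\log|\Psi_{uv_1}'|-\log|\Psi_{uv_0}'|$. The branches labelled $0$ are linear, so the chain rule gives

$$\Xi_u'=\big[(\mathcal N\psi_{l,1})\circ Y+O(\Lambda^{r_1})\big]\,Y' .$$

Fixing $r_1$ large, we obtain $c\le|\Xi_u'|\le C$ on $I$, for every $u$.

Put $X=X_{j+s}$ and $D_u(x)=\max_{v,v'}|T_{uv}(x)-T_{uv'}(x)|$. Apply Jensen's inequality to the average over $u$, and the variance identity to the average over $v$. Since $p_v\ge\varepsilon^r$,

$$P_j-P_{j+s}\ge c\sum_up_u\,\mathbb ED_u(X)^2 .\tag{11}$$

Fix $0<\delta\le\min(1,t_1)$ with $\delta\sup_u\|\Xi_u'\|\le1$. Let $\tau>j+s$ be the first index with

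$$|\Psi_{w_{j+s}\dots w_{\tau-1}}(I)|\le\delta/|t| .$$

This length is at least $c/|t|$, and $\tau\le n-2$ if $c_2$ is small. Let $\tilde X$ be the point obtained from $X$ by flipping the letter $w_\tau$. Lemma 1(d) gives

$$c/|t|\le|X-\tilde X|\le\delta/|t| .$$

Thus $|t\,\Xi_u(X)-t\,\Xi_u(\tilde X)|$ lies in $[c,1]$. The flip is an involution that changes probabilities by a factor at most $1/\varepsilon$, so $\mathbb ED_u(\tilde X)^2\le C\,\mathbb ED_u(X)^2$.

Up to a factor of modulus one, $T_{uv_1}(x)-T_{uv_0}(x)$ equals

$$e^{i\theta+it\Xi_u(x)}h_j(\Psi_{uv_1}x)-h_j(\Psi_{uv_0}x).$$

Subtract this expression at $X$ and at $\tilde X$, and use (10). We obtain

$$c\,|h_j(\Psi_{uv_1}X)|\le D_u(X)+D_u(\tilde X)+C\rho^s\big[h_j^\sharp(\Psi_{uv_0}X)+h_j^\sharp(\Psi_{uv_1}X)\big].$$

For any $v$ we also have $|h_j(\Psi_{uv}X)|\le|h_j(\Psi_{uv_1}X)|+D_u(X)$. Square, and average over $u$, $v$ and $X$. Since $p_{v_0},p_{v_1}\ge\varepsilon^r$,

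$$P_j\le C\sum_up_u\,\mathbb ED_u(X)^2+C\rho^{2s}P_j^\sharp .$$

Together with (11), this is (9). ∎

*Proof of Theorem 2.* We have $|\varphi(\theta,t)|=|\mathbb E\,e^{i(\theta-at)K+itL}|$ and $\mathcal I(0)\asymp n^{-1/2}$. Take $t_1=t_0$ and $T=e^{c_2n/2}$. Estimate (6) and Lemma 4 give

$$\int_{-T}^T\big|\varphi_k(t)-e^{-\sigma^2t^2/2}\big|\,dt\le C/n .\tag{12}$$

Selberg's functions [14] bound the indicator of $[y,y+\Delta]$ from above and below. Their Fourier transforms are supported in $[-T,T]$, and their $L^1$ distance from the indicator is $2\pi/T$. For $\Delta\ge e^{-c_2n/4}$, these transforms are bounded by $C\Delta$.

By (12), the expectations of these two functions differ from their Gaussian expectations by $O(\Delta/n)$. The Gaussian density has derivative $O(1/n)$, so the stated formula follows.

For the complete row, $L-\bar L$ has characteristic function $\varphi(at,t)$ and variance $\sigma_*^2=\sigma^2+a^2n/4$. For $|t|$ below a small constant $t_1$, Lemma 3(a) bounds its difference from $e^{-\sigma_*^2t^2/2}$ by $C\sigma_*^2|t|^3e^{-\sigma_*^2t^2/4}$. Lemma 4 covers $t_1\le|t|\le T$. The same two smoothing arguments apply. ∎

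The statement for the complete row does not depend on how the lengths are grouped. Within any fixed number of standard deviations of $\bar L$, consecutive lengths have ratio $1+O(e^{-cn})$. The terraces seen at small $n$ therefore disappear there.

Moreover, let a group of at least $c\,2^n/\sqrt n$ lengths be chosen in any manner, for example by rank as in [1]. A window of logarithmic width $\Delta\in[e^{-cn},1]$ contains only a fraction $O(\Delta)$ of that group. No central group can become degenerate.

## 5 Universal properties and statistical-mechanical structure

We now take $z=2$ and use the following established facts [15,16]:

- $R$ has a hyperbolic analytic fixed point $g$, with a one-dimensional unstable manifold.
- The only parameter that can be doubled indefinitely is $\mu_\infty$, and $R^jf_{\mu_\infty}\to g$.
- The only map on the local unstable manifold that can be doubled indefinitely is $g$.

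They imply that, for some $\omega<1$ and every $n$-admissible $\mu$,

$$\|F_j-g\|\le Ce_j,\qquad e_j=\omega^j+\omega^{n-j}.\tag{13}$$

To see this, note that Lemma 1(a) lets the doubling conditions pass to limits. The admissible parameters therefore tend to $\mu_\infty$, and their orbits enter a small neighbourhood of $g$ at a fixed time. If they left it at times $j$ with $n-j\to\infty$, their last iterates inside would accumulate on an indefinitely doublable map, other than $g$, on the local unstable manifold. So they remain until time $n-O(1)$, and hyperbolicity gives (13).

Let $\lambda=1/\alpha$, let $\psi_0,\psi_1$ be the branches of $g$, and define $U$ by $U(g(x))=x^2$. The bounds of Lemma 1 pass to these limits, and $U\circ\psi_1=\lambda^2U$. For an infinite word, set

$$Y_j=\lim_{s\to\infty}\psi_{w_j}\circ\dots\circ\psi_{w_{j+s}}(0).$$

For independent letters with parameter $p$, define

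$$A(x)=\lim_{s\to\infty}\mathbb E\log\left|\frac{(\Psi_u\circ\psi_1)'(x)}{(\Psi_u\circ\psi_0)'(x)}\right|,$$
$$\ell(p)=\mathbb E\log|\psi_{w_0}'(Y_1)|,\qquad v(p)=pq\operatorname{Var}A(Y_1),$$

where $u$ is a random word of length $s$ and $\Psi_u$ is composed from the branches of $g$.

The two edges of the triangle are described by

$$\Gamma_0(x)=-\log|g'(\psi_1(x))|,\qquad \Gamma_1(x)=\log\left|\frac{U'(-\lambda x)}{\lambda U'(x)}\right|,$$
$$Q_b(r)=\Gamma_b\big(\psi_b^{r-1}\psi_{1-b}(b)\big)-\Gamma_b(b),\qquad r\ge1 .$$

**Theorem 3.** *Let $z=2$. Let $n\to\infty$, with any $n$-admissible parameters and with $k=k(n)$ such that $\kappa^2/n\to\gamma\in[0,\infty]$. Under $\mathbb P_{n,k}$:*

*(a) If $\gamma=\infty$, then $(L-n\ell(p))/\sqrt{nv(p)}$ converges in law to a standard Gaussian, where $p=k/n$. Moreover $v(p)\asymp p^2q^2$, uniformly in $p$.*

*(b) If $\gamma<\infty$ and the majority letter is $b$, then in law*

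$$L-L(b^n)-\kappa\,\Gamma_b(b)\ \longrightarrow\ \sum_{r\ge1}Q_b(r)\,\Pi_r ,$$

*where the $\Pi_r$ are independent Poisson variables of mean $\gamma$. The limit is nondegenerate when $\gamma>0$.*

*Consequently, all but a vanishing fraction of the lengths in an entry agree up to a factor $1+o(1)$ if and only if $\kappa=o(\sqrt n)$.*

*Proof.* We increase $\omega<1$ when necessary. By (13), $\|\psi_{j,b}-\psi_b\|\le Ce_j$. The second derivatives are bounded, so interpolation gives the same estimate in $C^1$.

Extend a word of length $n$ to an infinite word in any way. Then, uniformly in $p\in[0,1]$,

$$|A_j(\xi_{j+1})-A(Y_{j+1})|+\big|\log\psi_{j,w_j}[\xi_{j+1}]-\log|\psi_{w_j}'(Y_{j+1})|\big|\le Ce_j .\tag{14}$$

Indeed, discarding the levels at distance more than $s$ from $j$ costs $O(\rho^s)$. This also proves that the limit defining $A$ exists. Replacing the remaining branches by those of $g$ costs $O\big((s+1)\max_{|l-j|\le s}e_l\big)$. Take $s=\lfloor\min(j,n-j)/2\rfloor$.

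(a) Summing (14) gives

$$\bar L=n\ell(p)+O(1),\qquad \sigma^2=nv(p)+O(1).$$

Lemma 2, with $p$ fixed and $n\to\infty$, gives $v(p)\ge c(pq)^2$. If $b$ is the more probable letter, contraction gives $\mathbb E|Y_1-b|^2\le Cpq$, and so $v(p)\le C(pq)^2$. Hence $nv(p)\asymp\kappa^2/n\to\infty$, and (a) follows from Theorem 1.

(b) Use identity (3) with $p=b$. For this value, $(1-2b)A=\Gamma_b$. When $b=0$ this follows from $\psi_1'=\lambda/|g'\circ\psi_1|$. When $b=1$ it follows from $U\circ\psi_1^s=\lambda^{2s}U$. By (14), with the word extended by $b$'s,

$$L-L(b^n)=\sum_{j:\,w_j\ne b}\big[\Gamma_b(Y_{j+1})+O(e_j)\big].$$

The minority positions form a uniformly chosen set of size $\kappa=O(\sqrt n)$. Put $r_n=(\log n)^2$. With probability $1-O(\kappa r_n/n+\kappa^3r_n^2/n^2)=1-o(1)$, none lies within $2r_n$ of an end of the word, and no three lie in a stretch of length $2r_n$.

On this event, a minority position contributes $\Gamma_b(b)+Q_b(r)$ if the next one is at distance $r\le r_n$. Otherwise it contributes $\Gamma_b(b)$. The error is exponentially small in $r_n$. Thus

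$$L-L(b^n)-\kappa\Gamma_b(b)=\sum_{r\le r_n}Q_b(r)Z_r+o(1),$$

where $Z_r$ counts the pairs of minority positions at distance $r$.

The joint factorial moments of finitely many $Z_r$ count tuples of distinct pairs. Each pair disjoint from the others contributes a factor $\kappa^2/n+o(1)\to\gamma$. A connected cluster with $l\ge3$ positions contributes $O(n(\kappa/n)^l)\to0$. So these variables converge to independent Poisson variables of mean $\gamma$. Since $\mathbb EZ_r\le\kappa^2/n$ and $|Q_b(r)|\le C\rho^r$, the tail of the series is uniformly small. This proves the convergence.

The limit has variance $\gamma\sum_rQ_b(r)^2$. If every $Q_b(r)$ vanished, the analytic function $\Gamma_b$ would be constant, since the points $\psi_b^{r-1}\psi_{1-b}(b)\neq b$ accumulate at $b$. For $b=0$ this makes $\psi_1$ affine. For $b=1$ it gives $\mathcal NU(x)=-\lambda\,\mathcal NU(-\lambda x)$, so that $U$, and hence $\psi_1$, is affine. Both conclusions contradict Lemma 1(c).

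The last assertion follows by passing to subsequences. ∎

The power laws described in [2] occupy the two edges of the triangle. By (14), $e^{L(0^n)}\asymp\alpha^{-n}$ and $e^{L(1^n)}\asymp\alpha^{-2n}$. Next to the edges a Pascal structure survives, but with corrected ratios.

Let $x_*$ be the zero of $g$ in $(0,1)$. Then $\Gamma_0(0)=-\log|g'(x_*)|$. Also $\psi_1'(1)=\lambda^2$ gives $g'(1)=-1/\lambda$, so that $U'(-\lambda)=-2\lambda$. Together with $U'(1)=2/g''(0)$, this yields $\Gamma_1(1)=\log|g''(0)|$. Theorem 3 therefore gives, for all but a vanishing fraction of an entry,

$$d_{n,m}=(1+o(1))\times\begin{cases}d_{n,2^n}\,|g'(x_*)|^{-k},&k=o(\sqrt n),\\[2pt] d_{n,1}\,|g''(0)|^{\,n-k},&n-k=o(\sqrt n).\end{cases}$$

The binomial approximation uses $\alpha$ in both places. Lanford's expansion [15] gives instead $|g''(0)|=3.055\ldots$

In statistical-mechanical terms, $K$ is a particle number and $-L$ is an energy. The binomial approximation describes an ideal lattice gas, whose energy is determined by its particle number. The nonlinearity of $\psi_1$ introduces exponentially decaying interactions, which become visible when the expected number of close pairs, of order $\kappa^2/n$, no longer vanishes. Beyond that threshold an entry is a fixed-number ensemble with Gaussian energy fluctuations. Its variance $\sigma^2=\operatorname{Var}L-\operatorname{Cov}(L,K)^2/\operatorname{Var}K$ has the form familiar from the theory of ensembles [17].
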